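\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{{\rm E}}
\newcommand{\oh}{{\frac12}}
\newcommand{\probto}{\overset{\mathbb P}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Joint fluctuations in spiked random matrix models\\
from a single matrix equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, a short proof is given of the theorem of Couillet and Hachem
on the joint fluctuations of the isolated eigenvalues and eigenspace
projections of a unitarily invariant spiked model. Spikes of both signs and
of any multiplicity are allowed. Both fluctuations are read from one linear
equation for a basis of the eigenspace, in which the resolvent is evaluated at
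a single real point. The proof uses no contour integral, no determinant and no
uniform resolvent estimate. It also identifies the exact convergence rate
hypothesis under which the theorem holds. The original hypothesis is
sufficient when understood locally uniformly, and an example shows that it is
not sufficient when understood pointwise.
\end{abstract}

\section{Introduction}

In subspace methods for failure diagnosis, the extreme eigenvalues and
eigenvectors of a sample covariance matrix are compared with those that each
candidate failure would produce. When the number $N$ of sensors is of the same
order as the number $n$ of samples, a local failure is described by the
\emph{spiked model} $\Sigma=(I_N+P)^\oh X$ \cite{JOH01}, with $P$ of small
rank. Calibrating the comparison requires the joint law of the isolated
eigenvalues of $\Sigma\Sigma^*$ and of the projections of their eigenspaces on
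those of $P$. For left-unitarily invariant $X$, the limit of this law is the
main result of Couillet and Hachem \cite[Theorem 4]{CH}.

The first order behavior of the model is described in \cite{BS06,PAU07,BGN11},
and the fluctuations of the isolated eigenvalues in \cite{BBP05,BY08,BGM11}.
In \cite{CH}, the joint law is obtained by treating its two components
separately, starting from the first order results of \cite{BGN11}. The
projections are written as Cauchy integrals and expanded along a contour. This
calls for a residue at a double pole and for remainder bounds taken from
\cite{HAC13}, which rest on a Poincar\'e--Nash inequality for the unitary
group. The eigenvalues are followed through the sign changes of a random
determinant, as in \cite{BGM11}. A central limit theorem for Haar matrices
then concludes. Related results exist for models with independent entries. In
\cite{CDM18,BDWW22}, they are derived from integral representations involving
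the resolvent. In \cite{PAU07,JY18}, simple spikes are studied from the
eigenvector equation and its normalization, with the resolvent evaluated at
the random eigenvalue, and a joint law for simple spikes is found in
\cite{WSY14}. We know of no proof other than \cite{CH} for the invariant model
with repeated spikes.

In this article, we keep from \cite{CH} only the central limit theorem, which
we prove again, and we replace the rest by linear algebra. An inertia count
locates each cluster of eigenvalues. We then write the eigenvector equation
for the whole cluster, with the resolvent frozen at the limit of the cluster.
In a suitable basis, one block row of this equation gives the eigenvalues, and
the Gram matrix of the basis gives the projection. The eigenvalues of a cluster
never have to be told apart, so that multiplicities cost nothing. The use of
the eigenvector equation comes from \cite{PAU07,BGN11}, and \cite{JY18} is the
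closest to our argument in this respect. Normalizing a basis so that an
invariant subspace becomes a graph is a classical device of perturbation theory
\cite{STE73}, and the reduction of a cluster to a small matrix goes back, in
fixed dimension, to \cite{AND63}. Our contribution is to combine these ideas
into a complete proof, which quotes no result on spiked models.

One hypothesis needs care. In \cite{CH}, a rate of convergence is assumed for
the Stieltjes transform of $XX^*$ at each point, and this rate is then used
for its derivative as well. That step is valid if the convergence is locally
uniform, and its conclusion holds in the Gaussian case. We show that it can
fail under pointwise convergence alone, and that the theorem then fails with
it. Our Theorem \ref{th:main} gives the conclusion of \cite[Theorem 4]{CH} for
every model under its hypotheses for which this conclusion is true, and gives
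the correct centering for all the others.

Section \ref{sec:main} states and proves the theorem from three lemmas. Section
\ref{sec:app} checks the hypotheses for Gaussian data, and Section
\ref{sec:concl} concludes. The lemmas are proved in Appendix \ref{anx:proofs}.
The counterexample, which the proof does not use, is in Appendix
\ref{anx:example}.

{\it Notations:} We write $\|\cdot\|$ for the spectral norm, `$\Rightarrow$'
for convergence in law and `$\probto$' for convergence in probability. For $H$
Hermitian, $\nu_+(H)$ and $\nu_-(H)$ are the numbers of its positive and
negative eigenvalues. A GUE matrix is Hermitian, with independent entries,
$\mathcal N(0,1)$ on the diagonal and $\mathcal{CN}(0,1)$ above it. For a
matrix $B$ and a positive, possibly random, $\eta$, we write $B=O(\eta)$ if
$\|B\|/\eta$ is tight and $B=o(\eta)$ if $\|B\|/\eta\probto0$. Quantities need
only be defined on events whose probability tends to one.

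\section{Main results}
\label{sec:main}

\subsection{Notations, assumptions and basic results}

Let $X\in\CC^{N\times n}$ be random, with $n\to\infty$ and $N/n\to c\in(0,1)$.
Let $P=U\Omega U^*$ be deterministic, where
$U=[U_1\cdots U_t]\in\CC^{N\times r}$ has orthonormal columns,
$U_i\in\CC^{N\times j_i}$, and
\[
\Omega=\diag(\omega_1I_{j_1},\ldots,\omega_tI_{j_t}),\qquad
\omega_1>\cdots>\omega_s>0>\omega_{s+1}>\cdots>\omega_t>-1,
\]
does not depend on $n$. We set
\[
M=XX^*,\qquad T=I_N+P,\qquad S=\Sigma\Sigma^*=T^\oh MT^\oh,
\]
as well as $Q(z)=(M-zI_N)^{-1}$ and $\alpha(z)=\frac1N\tr Q(z)$. The
eigenvalues of $S$ are $\hat\lambda_1\geq\cdots\geq\hat\lambda_N$. Let
$\mathcal K(i)=j_1+\cdots+j_{i-1}$ if $i\leq s$, and
$\mathcal K(i)=N-(j_i+\cdots+j_t)$ if $i>s$. The $i$-th \emph{cluster} consists
of the $\hat\lambda_{\mathcal K(i)+\ell}$, $1\leq\ell\leq j_i$, and
$\widehat\Pi_i$ is the orthogonal projection on its eigenspace.

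The assumptions are those of \cite{CH}.
\begin{description}
\item[\bf A1] For each deterministic unitary $W$, the matrices $WX$ and $X$
have the same law.
\item[\bf A2] For each $z$ with $\Im z>0$, $\alpha(z)$ tends almost surely to
$m(z)=\int(\lambda-z)^{-1}d\mu(\lambda)$, where $\mu$ is a deterministic
probability measure with support $[a,b]\subset(0,\infty)$.
\item[\bf A3] The smallest and largest eigenvalues of $M$ tend almost surely
to $a$ and $b$.
\item[\bf A4] For each $z\in\CC\setminus[a,b]$,
$\sqrt N(\alpha(z)-m(z))\probto0$.
\end{description}
Let $h(x)=xm(x)$ for real $x\notin[a,b]$, so that
\begin{equation}
\label{eq:h}
1+h(x)=\int\frac{\lambda\,d\mu(\lambda)}{\lambda-x},\qquad
h'(x)=\int\frac{\lambda\,d\mu(\lambda)}{(\lambda-x)^2}>0,\qquad
h'(x)+\frac x2h''(x)=\int\frac{\lambda^2\,d\mu(\lambda)}{(\lambda-x)^3}.
\end{equation}
The spike $\omega_i$ satisfies the \emph{separation condition} if the equation
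\begin{equation}
\label{eq:rho}
1+h(\rho_i)=-1/\omega_i
\end{equation}
has a solution $\rho_i$, in $(b,\infty)$ when $\omega_i>0$ and in $(0,a)$ when
$\omega_i<0$. This solution is unique since $h'>0$.
\begin{description}
\item[\bf A5] The separation condition holds for $\omega_1,\ldots,\omega_t$.
\end{description}

By {\bf A2} at a countable dense set of points and by {\bf A3}, with
probability one $\frac1N\tr f(M)\to\int f\,d\mu$ for all $f$ continuous near
$[a,b]$. For such $f$, let
\[
\xi_n(f)=\sqrt N\Big(U^*f(M)U-\frac{\tr f(M)}N I_r\Big).
\]
The following lemma is our only probabilistic tool. It is essentially
\cite[Lemma 4]{CH}, whose proof is reproduced in short form in Appendix
\ref{anx:clt}.

\begin{lemma}
\label{lm:clt}
Assume {\bf A1}--{\bf A3}. Let $f_1,\ldots,f_p$ be real and continuous near
$[a,b]$, with covariance matrix $\Gamma$ under $\mu$. Then, almost surely, the
conditional law of $(\xi_n(f_k))_{k\leq p}$ given the eigenvalues of $M$
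converges to the law of $(\sum_\ell[\Gamma^\oh]_{k\ell}H_\ell)_{k\leq p}$,
where $H_1,\ldots,H_p$ are independent $r\times r$ GUE matrices.
\end{lemma}

By dominated convergence, the same limit holds without conditioning. In
particular, for real $f$ continuous near $[a,b]$,
\begin{equation}
\label{eq:lln}
U^*f(M)U\probto\Big(\int f\,d\mu\Big)I_r.
\end{equation}

\subsection{First order behavior}

We need only a weak form of the known first order result \cite{BGN11}. It is
proved in Appendix \ref{anx:loc} by counting the eigenvalues above two fixed
levels.

\begin{lemma}
\label{lm:loc}
Assume {\bf A1}--{\bf A3}, and let $\omega_i$ satisfy the separation condition.
For each small $\delta>0$, with probability tending to one, the eigenvalues of
$S$ in $(\rho_i-\delta,\rho_i+\delta]$ are exactly those of the $i$-th cluster.
\end{lemma}

\subsection{Second order behavior}

Define
\[
\zeta_i=\frac{m(\rho_i)(1+h(\rho_i))}{h'(\rho_i)},\qquad
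V_{i,n}=\sqrt N\big(U_i^*\widehat\Pi_iU_i-\zeta_iI_{j_i}\big),\qquad
L_{i,n}=\sqrt N\big(\hat\lambda_{\mathcal K(i)+\ell}-\rho_i\big)_{\ell=1}^{j_i},
\]
and, with all functions evaluated at $\rho$,
\[
D(\rho)=\begin{bmatrix}
\dfrac{h(1+h)h''}{(h')^3}&-\dfrac{h(1+h)}{(h')^2}\\[3mm]
-\dfrac{\rho}{h'}&0\end{bmatrix},\qquad
R(\rho)=\begin{bmatrix}
m'-m^2&m''/2-mm'\\ m''/2-mm'&m'''/6-(m')^2\end{bmatrix}.
\]
Given independent GUE matrices $H_{1,i},H_{2,i}$ of size $j_i\times j_i$,
$1\leq i\leq t$, let
\[
\begin{bmatrix}G_i\\K_i\end{bmatrix}
=\Big(\big(D(\rho_i)R(\rho_i)D(\rho_i)^*\big)^\oh\otimes I_{j_i}\Big)
\begin{bmatrix}H_{1,i}\\H_{2,i}\end{bmatrix},
\]
and let $L_i$ list the eigenvalues of $K_i$ in decreasing order.

\begin{theorem}
\label{th:main}
Assume {\bf A1}--{\bf A5}. Then
\begin{equation}
\label{eq:main}
\big((V_{i,n},L_{i,n})\big)_{i=1}^t\Rightarrow\big((G_i,L_i)\big)_{i=1}^t
\end{equation}
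holds if and only if the rate in {\bf A4} extends to the derivative at the
$\rho_i$, that is,
\begin{equation}
\label{eq:der}
\sqrt N\big(\alpha'(\rho_i)-m'(\rho_i)\big)\probto0,\qquad i=1,\ldots,t.
\end{equation}
In all cases, \eqref{eq:main} holds when $\zeta_i$ is replaced in $V_{i,n}$ by
\[
\zeta_{i,n}=\frac{m(\rho_i)(1+h(\rho_i))}{m(\rho_i)+\rho_i\alpha'(\rho_i)}.
\]
\end{theorem}

\begin{remark}
The convergence \eqref{eq:main} is the conclusion of \cite[Theorem 4]{CH}.
Condition \eqref{eq:der} is automatic, by Cauchy's inequality, when {\bf A4} is
understood locally uniformly in $z$. It is also used in \cite{CH}: the proof of
Lemma 4 there starts by extending {\bf A4} to analytic test functions, and the
lemma is applied to $(\lambda-\rho_i)^{-2}$. Appendix \ref{anx:example} shows
that the pointwise form of {\bf A4} does not imply \eqref{eq:der}.
\end{remark}

\begin{remark}
The proof uses {\bf A4} only at the points $\rho_i$, and each cluster is
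handled without any separation condition on the other spikes. Without
{\bf A5}, the theorem therefore holds with $i$ restricted to the separated
spikes.
\end{remark}

We now prove Theorem \ref{th:main}. When one index $i$ is fixed, we write
$\omega,\rho,I$ for $\omega_i,\rho_i,I_{j_i}$, and $Q,m,h,h',h''$ for the values
of these functions at $\rho$. The core of the argument is the next lemma, proved
in Appendix \ref{anx:exp}.

\begin{lemma}
\label{lm:exp}
Assume {\bf A1}--{\bf A4}, and let $\omega_i$ satisfy the separation condition.
There is a $j_i\times j_i$ matrix $\Theta_i$, with eigenvalues
$\hat\lambda_{\mathcal K(i)+\ell}-\rho$, $1\leq\ell\leq j_i$, such that
\begin{align}
h'\Theta_i&=-\rho\,(U_i^*QU_i-mI)+o(N^{-\oh}),\label{eq:val}\\
U_i^*\widehat\Pi_iU_i&=m(1+h)
\big[mI+\rho\,U_i^*Q^2U_i+h''\Theta_i+o(N^{-\oh})\big]^{-1}.\label{eq:vec}
\end{align}
\end{lemma}

Let $f_i(\lambda)=(\lambda-\rho_i)^{-1}$, and let $\xi_{1,i}$ and $\xi_{2,i}$
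be the $i$-th diagonal blocks of $\xi_n(f_i)$ and $\xi_n(f_i^2)$. They are
tight by Lemma \ref{lm:clt}. By {\bf A4} and the identity
$\alpha'(\rho)=\frac1N\tr Q^2$,
\[
U_i^*QU_i=mI+N^{-\oh}\xi_{1,i}+o(N^{-\oh}),\qquad
U_i^*Q^2U_i=\alpha'(\rho)I+N^{-\oh}\xi_{2,i}.
\]
The bracket in \eqref{eq:vec} is thus the scalar $m+\rho\alpha'(\rho)$, which
tends to $h'>0$, plus
$N^{-\oh}(\rho\,\xi_{2,i}-\rho h''\xi_{1,i}/h')+o(N^{-\oh})$. Expanding its
inverse to first order and using $\rho m=h$, we obtain
\begin{equation}
\label{eq:lin}
\sqrt N\begin{bmatrix}U_i^*\widehat\Pi_iU_i-\zeta_{i,n}I\\ \Theta_i\end{bmatrix}
=\big(D(\rho_i)\otimes I\big)
\begin{bmatrix}\xi_{1,i}\\ \xi_{2,i}\end{bmatrix}+o(1).
\end{equation}
Apply Lemma \ref{lm:clt} to $f_1,f_1^2,\ldots,f_t,f_t^2$. The covariance matrix
of $(f_i,f_i^2)$ under $\mu$ is $R(\rho_i)$, and distinct diagonal blocks of a
GUE matrix are independent GUE matrices. Hence the right-hand sides of
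\eqref{eq:lin} converge jointly in law to the independent pairs $(G_i,K_i)$.
The map sending a square complex matrix to the real parts of its eigenvalues,
in decreasing order, is continuous. It sends $\sqrt N\Theta_i$ to $L_{i,n}$ and
$K_i$ to $L_i$. This proves \eqref{eq:main} with the centering $\zeta_{i,n}$.

Returning to the centering $\zeta_i$ adds $d_{i,n}I$ to the first component,
where
\[
d_{i,n}=\sqrt N(\zeta_{i,n}-\zeta_i)
=-\Big(\frac{h(1+h)}{(h')^2}+o(1)\Big)\sqrt N\big(\alpha'(\rho)-m'(\rho)\big).
\]
Since $h(1+h)=(1+\omega)/\omega^2\neq0$, condition \eqref{eq:der} means that
$d_{i,n}\probto0$ for all $i$, and so it implies \eqref{eq:main}. Conversely,
$d_{i,n}$ is a function of the eigenvalues of $M$, so that \eqref{eq:lin} and
the conditional convergence in Lemma \ref{lm:clt} give, for real $\tau$,
\[
\EE\big[e^{\imath\tau[V_{i,n}]_{11}}\big]
-\EE\big[e^{\imath\tau d_{i,n}}\big]\,\EE\big[e^{\imath\tau[G_i]_{11}}\big]\to0.
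\]
A Gaussian characteristic function does not vanish. Thus \eqref{eq:main} forces
$\EE[e^{\imath\tau d_{i,n}}]\to1$ for all $\tau$, that is, $d_{i,n}\probto0$.
Theorem \ref{th:main} is proved.

\section{Application}
\label{sec:app}

In the failure models of \cite{CH}, $X$ has independent $\mathcal{CN}(0,1/n)$
entries, and {\bf A1}--{\bf A3} hold with $\mu$ the Mar\v{c}enko--Pastur law of
ratio $c$. Let $\mu_n$ be the same law with ratio $N/n$. By
\cite[Theorem 1.1]{BS04}, $\tr f(M)-N\int f\,d\mu_n$ is tight for each $f$
analytic near $[a,b]$. Take $f(\lambda)=(\lambda-z)^{-1}$ and
$f(\lambda)=(\lambda-\rho_i)^{-2}$, whose integrals depend smoothly on the
ratio. If $\sqrt N(N/n-c)\to0$, as is required in \cite{CH}, both {\bf A4} and
\eqref{eq:der} follow. For these models, \eqref{eq:main} therefore holds with
the original centering.

\section{Conclusion}
\label{sec:concl}

In this article, the joint fluctuations of the isolated eigenvalues and
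eigenspace projections of an invariant spiked model were derived from an
inertia count, one matrix equation and the central limit theorem for sums of
independent variables. The fluctuations of a cluster are carried by the two
matrices $U_i^*Q(\rho_i)U_i$ and $U_i^*Q(\rho_i)^2U_i$. Accordingly, a rate of
convergence is needed for the Stieltjes transform and its derivative at
$\rho_i$, and nowhere else.

\appendices

\section{Proofs of results of Section \ref{sec:main}}
\label{anx:proofs}

\subsection{Proof of Lemma \ref{lm:clt}}
\label{anx:clt}

Condition on the eigenvalues $\Lambda=\diag(\lambda_1,\ldots,\lambda_N)$ of
$M$. By {\bf A1}, we may take $M=W\Lambda W^*$ with $W$ a Haar unitary matrix.
Then $W^*U$ has the law of $Z(Z^*Z)^{-\oh}$, where $Z\in\CC^{N\times r}$ has
independent $\mathcal{CN}(0,1)$ entries. Let $z_k^*$ be the rows of $Z$, and let
$c_k(f)=f(\lambda_k)-\frac1N\tr f(\Lambda)$. Since $\sum_kc_k(f)=0$, we have,
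jointly in $f$, the equality in law
\[
\xi_n(f)=\Big(\frac{Z^*Z}N\Big)^{-\oh}
\Big[\frac1{\sqrt N}\sum_{k=1}^Nc_k(f)\,(z_kz_k^*-I_r)\Big]
\Big(\frac{Z^*Z}N\Big)^{-\oh}.
\]
The outer factors tend to $I_r$ by the law of large numbers. The matrices
$z_kz_k^*-I_r$ are independent, identically distributed and centered, with all
moments finite. Their diagonal entries, together with $\sqrt2$ times the real
and imaginary parts of their upper entries, are uncorrelated and of variance
one, as for a GUE matrix. For almost every sequence of spectra, the weights
$c_k(f_\ell)$ are uniformly bounded for large $n$, and
$\frac1N\sum_kc_k(f_\ell)c_k(f_{\ell'})\to\Gamma_{\ell\ell'}$. Lyapunov's
central limit theorem gives the result.

\subsection{Proof of Lemma \ref{lm:loc}}
\label{anx:loc}

The matrix $S$ has the same eigenvalues as
$M^\oh TM^\oh=M+M^\oh U\Omega U^*M^\oh$. For real $x$ outside the spectrum of
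$M$, consider
\[
\begin{bmatrix}M-xI_N&M^\oh U\\U^*M^\oh&-\Omega^{-1}\end{bmatrix}.
\]
Block elimination makes this matrix congruent to the direct sum of either
diagonal block and its Schur complement. Counting the positive eigenvalues in
both ways, as in \cite{HAY68}, gives
\begin{equation}
\label{eq:inertia}
\nu_+(S-xI_N)=\nu_+(M-xI_N)-\nu_-(\Omega)
+\nu_-\big(\Omega^{-1}+U^*MQ(x)U\big).
\end{equation}
Take $x=\rho_i\pm\delta$. By \eqref{eq:h}, \eqref{eq:rho} and \eqref{eq:lln},
the last matrix converges in probability to the diagonal matrix whose $\ell$-th
block is $1/\omega_\ell-1/\omega_i+h(x)-h(\rho_i)$ times $I_{j_\ell}$. For small
$\delta$, this limit is invertible. Its $i$-th block has the sign of
$x-\rho_i$, and its $\ell$-th block, $\ell\neq i$, is negative exactly when
$1/\omega_\ell<1/\omega_i$.

If $i\leq s$, this inequality means that $\ell<i$ or $\ell>s$, and
$\nu_+(M-xI_N)=0$ for large $n$. If $i>s$, it means that $s<\ell<i$, and
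$\nu_+(M-xI_N)=N$ for large $n$. Also, $\nu_-(\Omega)=j_{s+1}+\cdots+j_t$. In
both cases, with probability tending to one, \eqref{eq:inertia} equals
$\mathcal K(i)$ at $x=\rho_i+\delta$ and $\mathcal K(i)+j_i$ at
$x=\rho_i-\delta$. This is the claim.

\subsection{Proof of Lemma \ref{lm:exp}}
\label{anx:exp}

Let $A=MQ=I_N+\rho Q$ and $E=U^*QU-mI_r$. By {\bf A3}, $Q$ and $A$ are $O(1)$.
By Lemma \ref{lm:clt} and {\bf A4}, $E=O(N^{-\oh})$. Let $U_\perp$ gather the
blocks $U_\ell$, $\ell\neq i$, and let $E_i=U_i^*QU_i-mI$. From \eqref{eq:h} and
\eqref{eq:lln},
\begin{equation}
\label{eq:three}
U_i^*QAU_i=h'I+o(1),\qquad
U_i^*QA^2U_i=\Big(h'+\frac\rho2h''\Big)I+o(1),\qquad
U_i^*A^2U_\perp=o(1).
\end{equation}

{\it The equation.}
Let $Y\in\CC^{N\times j_i}$ be such that the columns of $T^\oh Y$ form a basis
of the range of $\widehat\Pi_i$. This range is invariant under
$S=T^\oh MT^\oh$. Hence $MTY=Y(\rho I+\Theta)$ for a matrix $\Theta$ whose
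eigenvalues are the $\hat\lambda_{\mathcal K(i)+\ell}-\rho$. Set
$F=-\Omega U^*Y$, with row blocks $F_i$ and $F_\perp$ matching $U_i$ and
$U_\perp$. As $TY=Y-UF$, we have $(M-\rho I_N)Y=MUF+Y\Theta$, that is,
\begin{equation}
\label{eq:key}
Y=AUF+QY\Theta.
\end{equation}
Multiply by $U^*$. Since $U^*AU=-\omega^{-1}I_r+\rho E$ by \eqref{eq:rho},
\begin{equation}
\label{eq:small}
(\omega^{-1}I_r-\Omega^{-1})F=\rho EF+U^*QY\Theta.
\end{equation}
The diagonal matrix on the left is zero on the $i$-th block and invertible on
the others. Let $\eta=N^{-\oh}+\|\Theta\|$. For any choice of basis with
$Y=O(1)$, \eqref{eq:small} and then \eqref{eq:key} give
\begin{equation}
\label{eq:rough}
F_\perp=O(\eta),\qquad Y=AU_iF_i+O(\eta).
\end{equation}

{\it The basis.}
First let the columns of $T^\oh Y$ be orthonormal eigenvectors of $S$. Then
$\Theta$ is diagonal, and $\eta=o(1)$ by Lemma \ref{lm:loc}. Moreover,
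$Y^*TY=I$, so that $Y=O(1)$ and the singular values of $Y$ are at least
$\|T\|^{-\oh}$. By \eqref{eq:rough}, $F_i$ is then invertible with probability
tending to one, and $F_i$ and $F_i^{-1}$ are $O(1)$. We replace $Y$ by
$YF_i^{-1}$, which changes $\Theta$ into $F_i\Theta F_i^{-1}$, and we keep the
same letters, $\eta$ included, for the new basis. We still have $Y=O(1)$ and
$\eta=o(1)$, and now $F_i=I$. Substituting \eqref{eq:rough} into
\eqref{eq:key} yields
\begin{equation}
\label{eq:fine}
Y=AU_i+AU_\perp F_\perp+QAU_i\Theta+O(\eta^2).
\end{equation}
We take $\Theta_i=\Theta$.

{\it The eigenvalues.}
By \eqref{eq:rough} and \eqref{eq:three}, the $i$-th block row of
\eqref{eq:small} reads
\begin{equation}
\label{eq:theta}
0=\rho E_i+h'\Theta+o(\eta).
\end{equation}
Since $h'>0$, this gives $\eta=O(N^{-\oh})+o(\eta)$, whence $\eta=O(N^{-\oh})$.
This proves \eqref{eq:val}. As $E_i$ is Hermitian, it also shows that
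$\Theta^*=\Theta+o(N^{-\oh})$.

{\it The projection.}
We have $\widehat\Pi_i=T^\oh Y(Y^*TY)^{-1}Y^*T^\oh$. The normalization $F_i=I$
means that $U_i^*T^\oh Y=-\omega^{-1}(1+\omega)^\oh I$. Since
$(1+\omega)/\omega^2=\rho m(1+h)$ by \eqref{eq:rho},
\begin{equation}
\label{eq:gram}
U_i^*\widehat\Pi_iU_i=\rho m(1+h)\,(Y^*TY)^{-1}.
\end{equation}
Now $Y^*TY=Y^*Y+F^*\Omega^{-1}F=Y^*Y+\omega^{-1}I+O(\eta^2)$. We expand $Y^*Y$
with \eqref{eq:fine} and \eqref{eq:three}. The terms containing $F_\perp$ are
$o(\eta)$, and there remains
\[
Y^*TY=U_i^*A^2U_i+\omega^{-1}I+(2h'+\rho h'')\Theta+o(N^{-\oh}).
\]
From $A^2=I_N+2\rho Q+\rho^2Q^2$ and $\omega^{-1}=-1-\rho m$,
\[
U_i^*A^2U_i+\omega^{-1}I=\rho mI+2\rho E_i+\rho^2U_i^*Q^2U_i.
\]
The terms $2\rho E_i$ and $2h'\Theta$ cancel up to $o(N^{-\oh})$ by
\eqref{eq:theta}. Therefore
\[
Y^*TY=\rho\big[mI+\rho\,U_i^*Q^2U_i+h''\Theta\big]+o(N^{-\oh}),
\]
and \eqref{eq:gram} gives \eqref{eq:vec}.

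\section{Pointwise convergence in {\bf A4} does not suffice}
\label{anx:example}

We construct a model that satisfies {\bf A1}--{\bf A5} but not \eqref{eq:der}.
Let $\mu$ be the law of $2+\cos\theta$ for $\theta$ uniform on $[0,\pi]$.
Parametrize $\CC\setminus[1,3]$ conformally by $z=2+(w+w^{-1})/2$, $0<|w|<1$.
The Poisson kernel expansion gives
\begin{equation}
\label{eq:poisson}
\frac1{2+\cos\theta-z}=m(z)\Big(1+2\sum_{\ell\geq1}w^\ell\cos\ell\theta\Big),
\qquad m(z)=\frac{-2w}{1-w^2}.
\end{equation}
Take $r=1$ and any $\omega_1>0$. Since $h(x)\to-\infty$ as $x\downarrow3$,
{\bf A5} holds. Let $w_0\in(0,1)$ correspond to $\rho_1$.

We use a classical consequence of Runge's theorem, which states that a function
holomorphic near a compact set with connected complement is a uniform limit of
polynomials on this set \cite[Chapter 13]{RUD87}. The compact set
\[
\{w_0\}\cup\{w_0+\tau e^{\imath\varphi}:\ 1/k\leq\tau\leq2,\
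1/k\leq\varphi\leq2\pi\}
\]
has connected complement, and each point of the unit disk belongs to it for all
large $k$. There are thus polynomials $q_k$ with $q_k(w_0)\to1$ and
$q_k(w)\to0$ at every other point of the disk. Replacing $q_k(w)$ by
$(q_k(w)+\overline{q_k(\bar w)})/2$, we may assume their coefficients real.
Then $p_k(w)=w(w-w_0)q_k(w)$ tends to zero at every point of the disk, while
$p_k(w_0)=0$ and $p_k'(w_0)\to w_0$.

Let $k=k(N)\to\infty$ so slowly that $|p_k|\leq\sqrt N/2$ on the unit circle
for large $N$. The function
\[
\frac1\pi\Big(1+N^{-\oh}\,\Re\,p_k(e^{\imath\theta})\Big)
\]
is a probability density on $[0,\pi]$, bounded below by $1/(2\pi)$. Let
$\theta_\ell$ be its quantile of order $\ell/N$, $1\leq\ell\leq N$, and let
$\Lambda=\diag(2+\cos\theta_\ell)$. Take $N=\lfloor n/2\rfloor$ and
$X=W[\Lambda^\oh\ \ 0]$, with $W$ a Haar unitary matrix. Then {\bf A1} holds,
and so does {\bf A3} because $\theta_1\leq2\pi/N$ and $\theta_N=\pi$. The
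empirical distribution function of the $\theta_\ell$ is within $1/N$ of that of
the density. By an integration by parts and \eqref{eq:poisson},
\[
\sqrt N\big(\alpha(z)-m(z)\big)=m(z)\,p_{k(N)}(w)+O(N^{-\oh}),
\]
with a deterministic remainder that is locally uniform in $z$ and may therefore
be differentiated. The right-hand side tends to zero at every $z\notin[1,3]$,
so {\bf A2} and {\bf A4} hold. Its derivative at $\rho_1$ tends to
$m(\rho_1)\,w_0\,\frac{dw}{dz}(\rho_1)\neq0$. Hence \eqref{eq:der} fails, and
by Theorem \ref{th:main} the limit of $V_{1,n}$ is $G_1$ shifted by a nonzero
constant.

\end{document}
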